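# Exact statistical and computational detection thresholds for spiked matrices with an arbitrary variance profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** De and Kunisky proved low-degree and statistical lower bounds for detecting a low-rank signal in inhomogeneous Gaussian noise. For general variance profiles they require rank one and a symmetric prior, their statistical bound needs a restrictive moment condition, and no matching algorithm was known. We determine both thresholds for every profile with variances bounded below, every fixed rank and every centered sub-Gaussian prior. Below the spectral threshold, polynomials of degree $cN$ fail. Above it, a polynomial-time test succeeds. The statistical threshold is given by a nonlinear Rayleigh quotient of the profile, and below it the log-likelihood ratio is asymptotically Gaussian. This proves a conjecture of El Alaoui and Jordan on rectangular matrices, away from the critical boundary. We also prove, for variances bounded above and below, the spectral transition that De and Kunisky left open.

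## 1. Introduction

### 1.1 The model

We write $|\cdot|$ for Euclidean and Frobenius norms and $\|\cdot\|$ for the operator norm. Fix $\kappa,K,B$ and a covariance matrix $\Sigma$, normalized so that $\|\Sigma\|=1$. Let $x_1,\dots,x_N\in\mathbb R^\kappa$ be independent, not necessarily identically distributed, with
$$\mathbb Ex_i=0,\qquad \mathbb Ex_ix_i^\top=\Sigma,\qquad \mathbb Ee^{|x_i|^2/K^2}\le2 .$$
A *profile* is a symmetric $N\times N$ matrix $S$ with $0\le S_{ij}\le B/N$. We assume no block structure, definiteness or convergence. The signal is the vector $X=(X_{ij})_{i\le j}$ given by
$$X_{ij}=\sqrt{S_{ij}}\,\langle x_i,x_j\rangle\quad(i<j),\qquad X_{ii}=\sqrt{S_{ii}/2}\,|x_i|^2 .$$
Let $Z$ be standard Gaussian. We observe $Y=X+Z$ under $P$ and $Y=Z$ under $Q$, and we put $L=dP/dQ$.

The model of De and Kunisky [DK] has signal strength $\beta$ and noise variances $1/\Phi_{ij}$, with $\Phi$ bounded. After rescaling the entries it is the case $S=\beta^2(\Phi+\operatorname{diag}\Phi)/N$. Their threshold $\beta_*$ satisfies $\|S\|\to(\beta/\beta_*)^2$.

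*Strong detection* means testing $P$ against $Q$ with total error $o(1)$. A function $f$ *strongly separates* $P$ and $Q$ if $\sqrt{\operatorname{Var}_Pf}+\sqrt{\operatorname{Var}_Qf}=o(\mathbb E_Pf-\mathbb E_Qf)$. No polynomial of degree $D$ does so if
$$1+\chi^2_{\le D}:=\sup_{\deg f\le D}(\mathbb E_Pf)^2/\mathbb E_Qf^2$$
is bounded.

### 1.2 Previous results

The best lower bounds we know for detection in this model are [DK, Theorems 1.10 and 1.11]. For $\beta<\beta_*$ they show the following.

* For block profiles and bounded priors, degree $o(N/\log N)$ fails.
* For general profiles, degree $o(N)$ fails if $\kappa=1$, the prior is symmetric, and the product of two independent draws $x,x'$ is sub-Gaussian.
* In either setting, strong detection is impossible if, in addition, the moments of $x\otimes x'$ are dominated by standard Gaussian moments. This excludes, for example, the unit-variance Gaussian and uniform priors.

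For rank one and block profiles, the spectral algorithm of [PKK] has its transition at $\beta_*$ [MKK, BCSH]. Whether this holds for other profiles is asked in [DK, §5.5].

The limit of $\mathrm{KL}(P\|Q)/N$ is known for constant and rectangular profiles [LM, Mi], block profiles [Re, BR, CMX], and positive semidefinite kernels [GKKZ]. These results do not give contiguity.

Contiguity up to the exact threshold is known for the constant profile with a bounded rank-one prior [EKJ]. For rectangular matrices, El Alaoui and Jordan [EJ] proved Gaussian fluctuations of $\log L$ in a region that is optimal only for Rademacher priors. They conjectured that these hold wherever the replica-symmetric limit of $\mathrm{KL}/N$ vanishes. Further fluctuation results for homogeneous noise appear in [BaM, U1, U2]. Degree-$o(N)$ lower bounds for homogeneous estimation appear in [U3].

### 1.3 New results

Fix $\varepsilon\in(0,1)$. Hypotheses on $S$ are assumed for all large $N$. Constants $c,C>0$ depend only on the fixed parameters, and further dependence is shown by subscripts. Put
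$$s_k=\frac{\operatorname{tr}S^k}{2k},\qquad\tau_k=\operatorname{tr}\Sigma^k,$$
and, when $\|S\|<1$,
$$\sigma^2=\sum_{k\ge1}\tau_k^2s_k=-\tfrac12\log\det(I-S\otimes\Sigma\otimes\Sigma).$$
Note that $1\le\tau_k\le\kappa$, $\operatorname{tr}S\le B$, and $0\le\operatorname{tr}S^k\le B^2\|S\|^{k-2}$ for $k\ge2$.

**Theorem 1 (computational threshold).**

(a) If $\|S\|\le1-\varepsilon$, then $\chi^2_{\le cN}\le C$. Moreover, $1+\chi^2_{\le D}=e^{\sigma^2}+o(1)$ whenever $D\to\infty$ and $D\le cN$.

(b) If $\|S\|\ge1+\varepsilon$, then for any $D\to\infty$ some polynomial of degree at most $D$, computable in $N^{O(1)}$ arithmetic operations, strongly separates $P$ and $Q$.

To state the statistical threshold, let $z\sim\mathcal N(0,I_\kappa)$ and $\Omega=\{q:0\preceq q\preceq\Sigma\}$. For $\kappa\times\kappa$ matrices $r\succeq0$ and $q\in\Omega$, define
$$\psi_i(r)=\mathrm{KL}\big(\mathrm{law}(r^{1/2}x_i+z)\,\big\|\,\mathrm{law}(z)\big),\qquad J_i(q)=\sup_{r\succeq0}\big\{\tfrac12\langle r,q\rangle-\psi_i(r)\big\}.$$
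For $q\in\Omega^N$, write $J(q)=\sum_iJ_i(q_i)$ and $(Sq)_i=\sum_jS_{ij}q_j$. Set
$$\Lambda(S)=\sup_{q\in\Omega^N\setminus\{0\}}\frac{\langle q,Sq\rangle}{4J(q)}.$$

**Theorem 2 (statistical threshold).** We always have $\Lambda(S)\ge\|S\|$.

(a) If $\Lambda(S)\le1-\varepsilon$, then $P$ and $Q$ are mutually contiguous and $\mathbb E|\mathbb E[X|Y]|^2=o(N)$. Along any subsequence on which $\sigma\to\sigma_\infty$,
$$\log L\Rightarrow\mathcal N(-\sigma_\infty^2/2,\sigma_\infty^2)\ \text{ under }Q,\qquad \log L\Rightarrow\mathcal N(\sigma_\infty^2/2,\sigma_\infty^2)\ \text{ under }P.$$
In particular, the smallest total error of a test is $\operatorname{erfc}(\sigma/\sqrt8)+o(1)$.

(b) If $\Lambda(S)\ge1+\varepsilon$, then strong detection is possible. For large $N$, $\mathrm{KL}(P\|Q)\ge cN$ and $\mathbb E|\mathbb E[X|Y]|^2\ge cN$.

Thus strong detection and nontrivial estimation of $X$ have the same threshold.

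**Corollary 3 (homogeneous noise is the easiest case).** Suppose the $x_i$ have a common law, and let $\lambda_c=\inf_{q\in\Omega\setminus\{0\}}4J_1(q)/|q|^2$. Then $\lambda_c\in(0,1]$ is the detection threshold of the constant profile $S_{ij}=\lambda/N$, and every profile satisfies
$$\|S\|\le\Lambda(S)\le\|S\|/\lambda_c .$$
Every Gaussian prior has $\lambda_c=1$.

So strong detection is impossible for $\beta<\sqrt{\lambda_c}\,\beta_*$, and for each prior this is the best constant valid for all profiles. In particular, every non-detection range for the constant profile transfers to all profiles. This recovers the non-detection statements of [DK]. Contiguity cannot be replaced here by their conclusion $\chi^2=O(1)$, since $\chi^2=\infty$ for Gaussian priors.

**Corollary 4 (the El Alaoui–Jordan conjecture).** Let $Y=\sqrt{\beta/n}\,uv^\top+Z$ be $n\times m$, with $m/n\to\alpha>0$. Let $u,v$ be independent, each with i.i.d. centered, unit-variance, sub-Gaussian entries. Let $\phi(\alpha,\beta)=\lim\mathrm{KL}/n$ be the replica-symmetric limit [Mi]. Throughout the interior of $\{\phi=0\}$, the Gaussian limits of Theorem 2(a) hold with $\sigma_\infty^2=-\frac12\log(1-\alpha\beta^2)$.

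Finally, let $\kappa=1$, view $Y$ as a symmetric matrix, and put
$$H=\big(\sqrt{S_{ij}}\,Y_{ij}\big)_{i,j}-\operatorname{diag}(S\mathbf 1).$$
This is the matrix of [PKK], up to a diagonal matrix of norm $o(1)$. Let $H_0$ be the same matrix formed from $Z$, so that $H_0$ has the null law.

**Theorem 5 (the spectral algorithm).** Under $P$, the following hold with probability $1-o(1)$.

(a) If $\|S\|\le1-\varepsilon$, then $\lambda_1(H)=\lambda_1(H_0)+o(1)$.

(b) If $\|S\|\ge1+\varepsilon$ and all $S_{ij}\ge b/N$ for a fixed $b>0$, then
$$\lambda_1(H)=1+o(1),\qquad\max\{\lambda_2(H),\lambda_1(H_0)\}\le1-c,\qquad|\langle v_1(H),x\rangle|\ge c\sqrt N,$$
where $v_1(H)$ is the top unit eigenvector.

We do not treat the critical cases $\|S\|\to1$ and $\Lambda(S)\to1$. As in [DK], the computational lower bound concerns polynomials, not all algorithms.

### 1.4 Borrowed ideas

Section 4 uses convexity in the spirit of [Re, CMX], where its formula is known for block profiles, together with adaptive interpolation [BM]. Our proof is uniform over all profiles. Deducing contiguity from impossibility of recovery by truncating the likelihood ratio is an idea of [MSS] for sparse factor graphs. The link between small overlaps and low degree comes from [B+]. We also use signed cycles with small subgraph conditioning [Ja, BaM], and color coding [AYZ, HS].

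## 2. Proof of Theorem 1(a)

Let $x'$ be an independent copy of $x$, with signal $X'$. The vectors $u_i=x_i\otimes x_i'$ are independent and centered, have covariance $\Sigma\otimes\Sigma\preceq I$, and satisfy $\mathbb Ee^{|u_i|/K^2}\le2$. By [KWB, Theorem 2.6],
$$1+\chi^2_{\le D}=\sum_{d=0}^D\frac{\mathbb ER^d}{d!},\qquad R=\langle X,X'\rangle=\frac12\sum_{i,j}S_{ij}\langle u_i,u_j\rangle.\tag{1}$$

Fix $\eta\in(0,1/2)$. Write $S=S_1+S_2$, where $S_1=\sum_{l\le p}\theta_lv_lv_l^\top$ is the part of the spectral decomposition with $|\theta_l|>\eta$. Since $|S|\le B$ and $|(Sv_l)_i|\le B/\sqrt N$,
$$p\le B^2/\eta^2,\qquad\|v_l\|_\infty\le\frac{B}{|\theta_l|\sqrt N},\qquad\|S_2\|\le\eta,\qquad|(S_2)_{ij}|\le\frac C{\eta^3N}.\tag{2}$$
Write $D_\zeta=\operatorname{diag}(\zeta)$.

**Lemma 6.** If $\zeta\in\mathbb R^N$ has independent entries with $\mathbb Ee^{\zeta_i^2/K^2}\le2$, then $\big\|\,\|D_\zeta S_2D_\zeta\|\,\big\|_{L^d}\le C\sqrt\eta$ for $1\le d\le\eta^{14}N$.

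*Proof.* Let $\hat\zeta_i=\zeta_i1\{|\zeta_i|>\eta^{-1/4}\}$. Bounding the terms that involve $\hat\zeta$ in Frobenius norm gives
$$\|D_\zeta S_2D_\zeta\|\le\sqrt\eta+C\eta^{-3}|\zeta||\hat\zeta|/N.$$
For $d\le N$, Bernstein's inequality says that an average of $N$ independent, uniformly subexponential variables is within $C\sqrt{d/N}$ of its mean in $L^d$. Hence $\||\zeta|^2/N\|_{L^d}\le C$ and
$$\||\hat\zeta|^2/N\|_{L^d}\le Ce^{-c/\sqrt\eta}+C\sqrt{d/N}\le C\eta^7.$$
Cauchy–Schwarz finishes the proof. ∎

**Proposition 7.** If $\|S\|\le1-\varepsilon$, then $\mathbb E|R|^d\le C\,d!\,(1-\varepsilon/2)^d$ for all $d\le cN$.

*Proof.* Split $R=R_1+R_2$ according to $S=S_1+S_2$.

*The low-rank part.* Let $w=(\sum_iv_l(i)u_i)_{l\le p}\in\mathbb R^{p\kappa^2}$. Then $|R_1|\le(1-\varepsilon)|w|^2/2$.

For a unit vector $e$, orthonormality and (2) give $\langle e,w\rangle=\sum_i\langle a_i,u_i\rangle$ with $\sum_i|a_i|^2=1$ and $|a_i|\le C_\eta/\sqrt N$. For $|a|\le c\eta$, Taylor expansion gives
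$$\mathbb Ee^{\langle a,u_i\rangle}\le1+|a|^2/2+C|a|^3\le e^{(1+\eta)|a|^2/2}.$$
Hence $\mathbb Ee^{s\langle e,w\rangle}\le e^{(1+\eta)s^2/2}$ for $0\le s\le c_\eta\sqrt N$. Apply $y_+^{2d}\le(2d/s)^{2d}\exp(sy-2d)$ with $s^2=2d/(1+\eta)$. For $d\le c_\eta N$ we get
$$\mathbb E\langle e,w\rangle_+^{2d}\le\big(2(1+\eta)d\big)^d\exp(-d).$$
An $\eta$-net of the unit sphere has at most $C_\eta$ points, and $(1-\eta)|w|\le\max\langle e,w\rangle$ over the net. Using $d^d\exp(-d)\le d!$, we obtain
$$\|R_1\|_{L^d}\le C_\eta^{1/d}\,\frac{(1-\varepsilon)(1+\eta)}{(1-\eta)^2}\,(d!)^{1/d}.$$

*The remainder.* $2R_2$ is a sum of $\kappa^2$ terms $\xi^\top A\xi$, where $\xi=(x_{ia})_i$, $\zeta=(x'_{ib})_i$ and $A=D_\zeta S_2D_\zeta$. Conditionally on $\zeta$, the Hanson–Wright inequality [RV] gives
$$\|\xi^\top A\xi\|_{L^d}\le C\Big(\sum_i|A_{ii}|+\sqrt d\,|A|+d\|A\|\Big).$$
By (2), both $\sum_i|A_{ii}|$ and $|A|$ are at most $C_\eta|\zeta|^2/N$. Lemma 6 now yields
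$$\|R_2\|_{L^d}\le C_\eta\sqrt d+C\sqrt\eta\,d\qquad(d\le c_\eta N).$$

Recall that $d\le3(d!)^{1/d}$. Choose $\eta$ small and then $d_0$ large. The two bounds give $\|R\|_{L^d}\le(1-\varepsilon/2)(d!)^{1/d}$ for $d_0\le d\le cN$, and $\|R\|_{L^d}\le C$ for smaller $d$. ∎

With (1), this proves $\chi^2_{\le cN}\le C$.

For the asymptotic formula, define $\tilde R$ by replacing the $u_i$ in (1) with independent $\mathcal N(0,\Sigma\otimes\Sigma)$ vectors. Expand $\mathbb ER^d$ and $\mathbb E\tilde R^d$ over their $2d$ indices. Terms in which some index occurs once vanish. Terms in which every index occurs twice agree. The remaining terms have at most $d-1$ distinct indices, and each has size at most $C_dN^{-d}$. So $|\mathbb ER^d-\mathbb E\tilde R^d|\le C_d/N$.

Also, $\mathbb Ee^{t\tilde R}=\exp(\sum_kt^k\tau_k^2s_k)\le C$ for $|t|\le1+\varepsilon/2$. Together with Proposition 7, this shows that both moment series have uniformly geometric tails up to degree $cN$. Therefore (1) equals $\mathbb Ee^{\tilde R}+o(1)=e^{\sigma^2}+o(1)$. ∎

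## 3. Signed cycles and Theorem 1(b)

To each $k$-cycle $\gamma$ on $[N]$ attach a polynomial $f_\gamma$:

* a 1-cycle is a loop $ii$, with $f_\gamma=\sqrt{S_{ii}/2}\,Y_{ii}$;
* a 2-cycle is an edge $ij$, with $f_\gamma=\frac12S_{ij}(Y_{ij}^2-1)$;
* for $k\ge3$, $\gamma$ is a simple cycle, with $f_\gamma=\prod_{ij\in\gamma}\sqrt{S_{ij}}\,Y_{ij}$.

These are centered and orthogonal under $Q$. Put $w_\gamma=\mathbb E_Qf_\gamma^2\le(B/N)^k$. Direct computation gives $\mathbb E_Pf_\gamma=\tau_kw_\gamma$. Also $\sum_\gamma w_\gamma=s_k+O_k(1/N)$, because only $O_k(N^{k-1})$ closed walks of length $k$ repeat a vertex. Let $T_k=\sum_\gamma f_\gamma$.

**Lemma 8.**

(i) For any deterministic family of $k$-cycles, the sums $T=\sum f_\gamma$ and $w=\sum w_\gamma$ over the family satisfy
$$\mathbb E\big(T(X+Z)-T(Z)-\tau_kw\big)^2\le C_k/N.$$

(ii) Suppose every $s_k$ converges, and denote the limit again by $s_k$. Then any finitely many of the $T_k$ converge jointly to independent variables. Their laws are $\mathcal N(0,s_k)$ under $Q$ and $\mathcal N(\tau_ks_k,s_k)$ under $P$.

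*Proof.* (i) Expand $T(X+Z)-T(Z)$. The part free of $Z$ has mean $\tau_kw$. Its variance is $O_k(N^{2k-1}N^{-2k})$, since only cycles sharing a vertex are correlated.

For $k=1$ nothing else remains. For $k=2$ the remaining term $\sum S_{ij}X_{ij}Z_{ij}$ has variance $O(1/N)$.

For $k\ge3$, the remaining terms are multiples of $\prod_{ij\in A}Z_{ij}$, where $A$ is a union of $j\ge1$ vertex-disjoint paths with $a$ edges in total, $0<a<k$. Terms with different $A$ are orthogonal. There are $O_k(N^{a+j})$ such sets. Each lies in $O_k(N^{k-a-j})$ cycles, and each cycle contributes a coefficient of $L^2$ norm $O_k(N^{-k+a/2})$. The total second moment is therefore $O_k(N^{a+j}N^{-a-2j})=O_k(1/N)$.

(ii) Expand $\mathbb E_Q\prod_lT_{k_l}$. Each tuple of cycles contributes $O(N^{-\sum k_l/2})$. It contributes zero unless each of its edges, and hence each of its vertices, lies in at least two of the cycles.

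Tuples with a vertex in three or more cycles use fewer than $\sum k_l/2$ vertices, so they contribute $o(1)$ in total. In the other tuples, two cycles sharing a vertex share all edges at that vertex, so they coincide by connectivity. This gives Wick's formula up to $o(1)$, and hence the limit under $Q$. The limit under $P$ follows from (i). ∎

*Proof of Theorem 1(b).* Color $[N]$ by residues modulo $m=\lceil\log N\rceil$. For even $k\ge4$, let $T$ be the sum of $f_\gamma$ over the $k$-cycles whose vertices have distinct colors. Dynamic programming over the two endpoints and the color set of a path computes $T$ in $2^mN^{O(1)}=N^{O(1)}$ operations, uniformly in $k$.

Only $O_k(N^k/m)$ cycles are omitted, so $w=s_k+O_k(1/m)$. Here $s_k\ge(1+\varepsilon)^k/(2k)$. The means of $T$ under $P$ and $Q$ differ by $\tau_kw\ge w$. By Lemma 8(i), both standard deviations are $\sqrt w+O_k(N^{-1/2})$. Letting $k\le D$ tend to infinity slowly enough gives strong separation. ∎

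## 4. The Kullback–Leibler divergence

Define
$$\mathcal F(S)=\sup_{q\in\Omega^N}\big\{\tfrac14\langle q,Sq\rangle-J(q)\big\}.$$

**Proposition 9.** For every profile, $|\mathrm{KL}(P\|Q)-\mathcal F(S)|\le CN^{31/32}$.

### 4.1 Gaussian channels

Let $\xi$ be a random vector with finite moments. For $\Gamma\succeq0$, observe $y=\Gamma^{1/2}\xi+z$ with $z$ standard Gaussian. Put
$$M=\mathbb E[\xi|y],\qquad V=\operatorname{Cov}(\xi|y),\qquad\Psi(\Gamma)=\mathrm{KL}(\mathrm{law}(y)\|\mathrm{law}(z))=\tfrac12\mathbb E\,\xi^\top\Gamma\xi-I(\xi;y).$$
We use the standard derivative formulas [PP, RPD]
$$\nabla\Psi(\Gamma)=\tfrac12\mathbb E[MM^\top],\qquad\partial_A\,\mathbb E[MM^\top]=\mathbb E[VAV],\tag{3}$$
where $\partial_A$ is the derivative in $\Gamma$ in the symmetric direction $A$. They extend by continuity to the boundary of the cone.

Thus $\Psi$ is convex and nondecreasing, and $\mathbb E[MM^\top]$ is Lipschitz and nondecreasing for the order $\preceq$. By sufficiency, two independent observations with matrices $\Gamma,\Gamma'$ are equivalent to one with matrix $\Gamma+\Gamma'$.

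**Lemma 10.** Let $M,V$ be the conditional mean and covariance of $\xi$ given any data $\mathcal Y$. Let $M^+$ be its conditional mean given $\mathcal Y$ and $\sqrt\delta\,\xi+z$, where $z$ is fresh noise. Then
$$\mathbb E\|V\|\le\mathbb E|M^+|^2-\mathbb E|M|^2+1/\delta.$$

*Proof.* Let $v$ be a $\mathcal Y$-measurable top unit eigenvector of $V$. Then
$$\mathbb E\|V\|=\mathbb E\langle v,M^+-M\rangle^2+\mathbb E\langle v,\xi-M^+\rangle^2.$$
The first term is at most $\mathbb E|M^+-M|^2=\mathbb E|M^+|^2-\mathbb E|M|^2$. The second is at most $1/\delta$, the error of the estimator $\langle v,\xi+z/\sqrt\delta\rangle$. ∎

**Lemma 11.** Let $\xi=(\sqrt tX,A_1x_1,\dots,A_Nx_N)$, where $t\le1$ and the $A_i$ are deterministic matrices of bounded size and norm. Let $\ell$ be the log-likelihood ratio of $\xi+z$ against $z$. Then $\operatorname{Var}\ell(\xi+z)\le CN$.

*Proof.* The function $\ell$ is convex, with gradient $M=\mathbb E[\xi|\xi+z]$. Let $\xi^{(i)}$ be $\xi$ with $x_i$ resampled. The Gaussian Poincaré inequality, the Efron–Stein inequality and convexity give
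$$\operatorname{Var}\ell\le\mathbb E|M|^2+\sum_i\mathbb E\big(\ell(\xi+z)-\ell(\xi^{(i)}+z)\big)_+^2\le\mathbb E|\xi|^2+\sum_i\mathbb E\langle M,\xi-\xi^{(i)}\rangle^2.$$
Let $\xi_{[i]}$ consist of the coordinates involving $x_i$. Then $|\xi_{[i]}|^2\le C|x_i|^2(1+N^{-1}\sum_j|x_j|^2)$. By Cauchy–Schwarz and conditional Jensen, the $i$th summand is at most $4\mathbb E|\xi_{[i]}|^4\le C$. Also $\mathbb E|\xi|^2\le CN$. ∎

### 4.2 Concentration of overlaps

For $t\ge0$ and $h=(h_i)_{i\le N}$ with $h_i\succeq0$, let $\mathcal Y$ consist of $\sqrt tX+Z$ and all the vectors $h_i^{1/2}x_i+z_i$. Let $F(t,h)$ be its divergence from pure noise. Put $m_i=\mathbb E[x_i|\mathcal Y]$ and $q_i(t,h)=\mathbb Em_im_i^\top\in\Omega$.

Apply (3) to $\xi=(X,x)$. It shows that $F$ is jointly convex, that $q$ is Lipschitz and nondecreasing, and that
$$\nabla_hF=\tfrac12q,\qquad\partial_tF=\tfrac14\sum_{i,j}S_{ij}\,\mathbb E\big(\mathbb E[\langle x_i,x_j\rangle|\mathcal Y]\big)^2.$$
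Moreover, $F(0,h)=\sum_i\psi_i(h_i)$ and $F(1,0)=\mathrm{KL}(P\|Q)$.

Write $\mathbf I=(I,\dots,I)$, set $\delta=N^{-1/4}$, and define
$$\Delta(t,h)=\frac1N\sum_i\operatorname{tr}\big(q_i(t,h+\delta\mathbf I)-q_i(t,h)\big)\in[0,\kappa].$$

**Lemma 12.** If $t\le1$ and all $\|h_i\|\le B+2$, then
$$\big|\partial_tF-\tfrac14\langle q,Sq\rangle\big|\le CN\omega^{1/4},\qquad\omega=\Delta(t,h)+N^{-1/4}.$$

*Proof. Step 1: the posterior covariance.* Let $V=\operatorname{Cov}(x|\mathcal Y)$, with blocks $V_{ij}$. Lemma 10 gives $\mathbb E\|V\|\le N\omega$. We have $|V|^2\le\|V\|^{1/2}(\operatorname{tr}V)^{3/2}$ and $\mathbb E(\operatorname{tr}V)^3\le CN^3$, so $\mathbb E|V|^2\le CN^2\omega^{1/2}$.

Now $\mathbb E[\langle x_i,x_j\rangle|\mathcal Y]=\langle m_i,m_j\rangle+\operatorname{tr}V_{ij}$. Cauchy–Schwarz and $S_{ij}\le B/N$ give
$$4\partial_tF=\sum_{i,j}S_{ij}\,\mathbb E\langle m_i,m_j\rangle^2+O(N\omega^{1/4}).\tag{4}$$

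*Step 2: the posterior means.* Fix deterministic matrices $0\preceq a_j\preceq I$, and put $U=\sum_jm_j^\top a_jm_j$. Add fresh observations $(\delta a_j)^{1/2}x_j+z_j'$. Let $\ell$ and $\ell^+$ be the log-likelihood ratios before and after this addition, and let $G=\mathbb E[\ell^+-\ell\,|\,\mathcal Y]$.

Then $G$ is the divergence of the conditional law of the new observations from a standard Gaussian. Such a divergence is at least half the squared norm of the mean, so $G\ge\delta U/2$. On the other hand, monotonicity of $q$ gives
$$\mathbb EG=F(t,h+\delta a)-F(t,h)\le\tfrac\delta2\langle a,q(t,h+\delta\mathbf I)\rangle\le\tfrac\delta2(\mathbb EU+N\Delta).$$
So $2G/\delta-U$ is nonnegative, with mean at most $N\Delta$. Lemma 11 gives $\operatorname{Var}G\le CN$. Hence
$$\mathbb E|U-\mathbb EU|\le2N\Delta+C\sqrt N/\delta\le CN\omega.$$
Since $\|U\|_{L^4}\le CN$, Hölder's inequality gives $\|U-\mathbb EU\|_{L^2}\le CN\omega^{1/3}$.

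*Step 3.* For fixed $i$ and a unit vector $e$, take $a_j=(NS_{ij}/B)ee^\top$. By polarization, the matrix $W_i=\sum_jS_{ij}(m_jm_j^\top-q_j)$ has $L^2$ norm at most $C\omega^{1/3}$. Therefore
$$\sum_{i,j}S_{ij}\,\mathbb E\langle m_i,m_j\rangle^2-\langle q,Sq\rangle=\sum_i\mathbb E\langle m_im_i^\top,W_i\rangle=O(N\omega^{1/3}).$$
Combine this with (4), using $\omega\le\kappa+1$. ∎

### 4.3 Proof of Proposition 9

Let $n=\lceil N^{1/8}\rceil$, so that $n\delta\le2N^{-1/8}$.

*Upper bound.* The sum $\sum_{0\le j<n}\Delta(1,j\delta\mathbf I)$ telescopes to at most $\kappa$. Choose $h=j\delta\mathbf I$ with $\Delta(1,h)\le\kappa/n$, and let $q=q(1,h)$. By convexity, for every $r=(r_i)$ with $r_i\succeq0$,
$$\sum_i\psi_i(r_i)=F(0,r)\ge F(1,h)-\partial_tF(1,h)+\tfrac12\langle q,r-h\rangle.$$
Optimizing over $r$ and applying Lemma 12 gives
$$F(1,0)\le F(1,h)\le\partial_tF(1,h)-J(q)+\tfrac12\langle q,h\rangle\le\mathcal F(S)+CN^{31/32}.$$

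*Lower bound.* Fix $p\in\Omega^N$. For $0\le j\le n$, solve
$$h^j(s)=j\delta\mathbf I+\frac12\int_0^sS\big(p+q(1-u,h^j(u))\big)\,du,\qquad0\le s\le1,$$
by Picard iteration from the constant $j\delta\mathbf I$. The iteration converges because $q$ is Lipschitz. Since $S_{ij}\ge0$ and $q$ is monotone, induction on the iterates shows that
$$0\preceq h^j_i(s)\preceq(B+2)I,\qquad h_i^{j+1}(s)\succeq h_i^j(s)+\delta I.$$
By monotonicity and telescoping, $\sum_{j<n}\Delta(1-s,h^j(s))\le\kappa$ for each $s$. So some path $h=h^j$ satisfies $\int_0^1\Delta(1-s,h(s))\,ds\le\kappa/n$. Along this path,
$$\frac d{ds}\Big[F(1-s,h)-\tfrac12\langle p,h\rangle\Big]=-\partial_tF+\tfrac14\langle q-p,S(q+p)\rangle=-\tfrac14\langle p,Sp\rangle+\Big(\tfrac14\langle q,Sq\rangle-\partial_tF\Big).$$
By Lemma 12 and Jensen's inequality, the last bracket has integral $O(N^{31/32})$. Replacing $h(0)$ by $0$ costs $O(N^{7/8})$. Hence
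$$F(1,0)\ge\tfrac14\langle p,Sp\rangle+F(0,h(1))-\tfrac12\langle p,h(1)\rangle-CN^{31/32}\ge\tfrac14\langle p,Sp\rangle-J(p)-CN^{31/32}.$$
Take the supremum over $p$. ∎

## 5. The statistical threshold

### 5.1 The quotient $\Lambda$

**Lemma 13.** We have $\Lambda(S)\ge\|S\|$. If $\Lambda(S)\ge1+\varepsilon$, then $\mathcal F(S)\ge cN$.

*Proof.* We first expand $\psi_i$ at zero. Consider $y=r^{1/2}x_i+z$, and let $\rho$ be the total variation distance between the posterior and the prior. Pinsker's inequality gives $\mathbb E\rho^2\le I(x_i;y)\le C|r|$. For a function $f$ of $x_i$, Cauchy–Schwarz gives
$$(\mathbb E[f|y]-\mathbb Ef)^2\le2\rho\,(\mathbb E[f^2|y]+\mathbb Ef^2).$$
Apply this to the monomials of degree one and two. It follows that $\operatorname{Cov}(x_i|y)\to\Sigma$ in $L^2$ as $r\to0$, uniformly over our priors. By (3), again uniformly,
$$2\nabla\psi_i(r)=\Sigma r\Sigma+o(|r|),\qquad\psi_i(r)=\tfrac14\operatorname{tr}(r\Sigma r\Sigma)+o(|r|^2).\tag{5}$$
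In the definition of $J_i$, take first $r=q$, and then $r=sq$ with $s$ a small constant. Since $\operatorname{tr}(r\Sigma r\Sigma)\le|r|^2$, this gives
$$4J_i(q)\ge(1-o(1))|q|^2\ \text{ as }q\to0,\qquad J_i(q)\ge c|q|^2\ \text{ on }\Omega.\tag{6}$$

Let $v\ge0$ be a unit Perron vector of $S$, and let $e$ be a top unit eigenvector of $\Sigma$. Put $r_i=sv_iee^\top$ and $q_i=2\nabla\psi_i(r_i)\in\Omega$. By convexity, $J_i(q_i)=\frac12\langle r_i,q_i\rangle-\psi_i(r_i)$. So (5) gives, as $s\|v\|_\infty\to0$,
$$\langle q,Sq\rangle=s^2(\|S\|+o(1)),\qquad4J(q)=s^2(1+o(1)).$$
This proves $\Lambda(S)\ge\|S\|$.

If $\|S\|\ge1+\varepsilon/2$, then $\|v\|_\infty\le B/\sqrt N$. Taking $s$ to be a small multiple of $\sqrt N$ then gives $\mathcal F(S)\ge cN$.

It remains to treat the case $\|S\|<1+\varepsilon/2$ and $\Lambda(S)\ge1+\varepsilon$. Choose $q\ne0$ with $\langle q,Sq\rangle\ge4(1+0.9\varepsilon)J(q)$. For a small constant $\gamma$, separate the indices with $|q_i|>\gamma$. By (6),
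$$\langle q,Sq\rangle\le\|S\|\sum_{|q_i|\le\gamma}|q_i|^2+\frac{2B}N\cdot\frac{|q|^2}\gamma\cdot\sqrt N|q|\le4(1+0.6\varepsilon)J(q)+\frac{CJ(q)^{3/2}}{\sqrt N}.$$
Thus $J(q)\ge cN$, and $\mathcal F(S)\ge0.9\varepsilon J(q)$. ∎

### 5.2 Proof of Theorem 2(b)

Lemma 13 and Proposition 9 give $\mathbb E_P\log L\ge cN$. By Lemma 11, $P(\log L\ge cN/2)\to1$. By Markov's inequality, $Q(\log L\ge cN/2)\le e^{-cN/2}$. Finally, convexity gives
$$\mathbb E|\mathbb E[X|Y]|^2=2\partial_tF(1,0)\ge2F(1,0).\qquad∎$$

*Remark.* For uniformly bounded priors, $|R|=O(N)$. So (1) gives $\chi^2_{\le C'N}=\chi^2+o(1)$ for a large constant $C'$, while $1+\chi^2\ge e^{\mathrm{KL}}$. Hence, whenever $\|S\|\le1-\varepsilon$ and $\Lambda(S)\ge1+\varepsilon$, the linear degree range for $\chi^2_{\le D}=O(1)$ in Theorem 1(a) is optimal up to the constant.

### 5.3 Proof of Theorem 2(a)

*Step 1: posterior overlaps are small.* Since $\Lambda((1+\varepsilon)S)\le1$, we have $\mathcal F((1+\varepsilon)S)=0$. Proposition 9, with $2B$ in place of $B$, gives $F(1+\varepsilon,0)=o(N)$. By convexity,
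$$\partial_tF(1,0)\le\partial_tF(1+\varepsilon/2,0)=o(N).$$
This proves the claim about $\mathbb E[X|Y]$.

Let $A=\mathbb E[XX^\top|Y]$. Lemma 10, with $\xi=X$ and $\delta=\varepsilon/2$, gives
$$\mathbb E\|A\|\le2\partial_tF(1+\varepsilon/2,0)+2/\varepsilon=o(N).$$
Let $X^\circ$ be a posterior sample, conditionally independent of $X$ given $Y$. Then $\mathbb E[\langle X,X^\circ\rangle^2|Y]=|A|^2\le\|A\|\operatorname{tr}A$. Therefore
$$\mathbb E|\langle X,X^\circ\rangle|\le\big(\mathbb E\|A\|\cdot\mathbb E|X|^2\big)^{1/2}=o(N).\tag{7}$$

*Step 2: a truncated second moment.* By Lemma 13, $\|S\|\le1-\varepsilon$, so Theorem 1(a) applies. Let $D$ be the largest even integer at most $cN$. Under $P$, define the following function of $(X,Y)$, in which $X'$ is drawn from the prior:
$$\tilde L=\mathbb E_{X'}\Big[e^{\langle Y,X'\rangle-|X'|^2/2}\,1\{|\langle X,X'\rangle|\le D/10\}\Big].$$
The ratio $\tilde L/L$ is the conditional probability, given $(X,Y)$, that $|\langle X,X^\circ\rangle|\le D/10$. By (7), $\mathbb E[1-\tilde L/L]\to0$. Integrating out $Z$ gives
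$$\mathbb E\tilde L=\mathbb E\big[e^R1\{|R|\le D/10\}\big].$$
The polynomial $\sum_{d\le D}R^d/d!$ is nonnegative because $D$ is even. On $\{|R|\le D/10\}$ it differs from $e^R$ by at most $\sum_{d>D}(e/10)^d$. So (1) and Theorem 1(a) give $\mathbb E\tilde L\le e^{\sigma^2}+o(1)$.

For fixed $a>0$ we have $\min(L,a)\le\tilde L+a(1-\tilde L/L)$. Hence
$$\mathbb E_Q[L\min(L,a)]=\mathbb E_P\min(L,a)\le e^{\sigma^2}+o(1).\tag{8}$$
In particular, $\limsup_N\mathbb E_Q[L1\{L>a\}]\le C/a$. So $L$ is uniformly integrable under $Q$.

*Step 3: the limit.* Every subsequence has a further subsequence on which each $s_k$ converges and, under $Q$,
$$(L,T_1,T_2,\dots)\Rightarrow(L_\infty,G_1,G_2,\dots).$$
Write $s_k$ for the limits. By dominated convergence, $\sigma_\infty^2=\sum_k\tau_k^2s_k$. By (8), $\mathbb EL_\infty^2\le e^{\sigma_\infty^2}$.

By Lemma 8, the $G_k$ are independent $\mathcal N(0,s_k)$ variables. For bounded continuous $f$, uniform integrability and Lemma 8 give
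$$\mathbb E[L_\infty f(G_1,\dots,G_k)]=\lim\mathbb E_Pf(T_1,\dots,T_k)=\mathbb Ef(G_1+\tau_1s_1,\dots,G_k+\tau_ks_k).$$
Therefore
$$L_k:=\mathbb E[L_\infty|G_1,\dots,G_k]=\exp\sum_{j\le k}\big(\tau_jG_j-\tau_j^2s_j/2\big).$$
It follows that
$$\mathbb E(L_\infty-L_k)^2=\mathbb EL_\infty^2-\mathbb EL_k^2\le e^{\sigma_\infty^2}-e^{\sum_{j\le k}\tau_j^2s_j}\longrightarrow0\qquad(k\to\infty).$$
So $\log L_\infty\sim\mathcal N(-\sigma_\infty^2/2,\sigma_\infty^2)$. Since $L_\infty>0$ and $\mathbb EL_\infty=1$, Le Cam's first lemma gives mutual contiguity. His third lemma gives the limit under $P$. The error formula follows from the Neyman–Pearson lemma. ∎

### 5.4 The corollaries

*Proof of Corollary 3.* By (6), $\lambda_c>0$. For every $q$,
$$\langle q,Sq\rangle\le\|S\|\,|q|^2\le4\|S\|J(q)/\lambda_c.$$
With Lemma 13, this gives both inequalities and $\lambda_c\le1$.

For the constant profile, taking all $q_i$ equal shows that $\Lambda=\lambda/\lambda_c$. Theorem 2 then identifies $\lambda_c$ as its threshold.

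For a Gaussian prior, $\psi(r)=\frac12\operatorname{tr}(r\Sigma)-\frac12\log\det(I+r\Sigma)\le|r|^2/4$. Taking $r=q$ gives $J_1(q)\ge|q|^2/4$. ∎

*Proof of Corollary 4.* Take $N=n+m$, with $S_{ij}=\beta/n$ across the bipartition and $S_{ij}=0$ otherwise. At an interior point of $\{\phi=0\}$, the profile $(1+\varepsilon)S$ has divergence $o(N)$ for some $\varepsilon>0$. Theorem 2(b), applied along subsequences, forces $\limsup\Lambda(S)\le1/(1+\varepsilon)$. So Theorem 2(a) applies. The nonzero eigenvalues of $S$ are $\pm\beta\sqrt{m/n}$, which gives $\sigma_\infty^2$. ∎

## 6. Proof of Theorem 5

In this section, $o(1)$ means convergence to zero in probability. Up to a diagonal matrix of norm $o(1)$, which we ignore, $H=H_0+D_xSD_x$.

Let $e_N$ be the upper spectral edge of the free model of $H_0$. We use three known facts. Their error terms vanish because the entries of $H_0$ have variance $O(1/N)$.

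* **(F1)** $\lambda_1(H_0)=e_N+o(1)$, and $\|H_0\|\le C$ with probability $1-o(1)$ [BCSH, §2.2].
* **(F2)** For every positive vector $m$, we have $e_N\le\max_i\{1/m_i+(S(m-\mathbf 1))_i\}$. This is Lehner's formula [BCSH, §1.2] evaluated at a diagonal matrix.
* **(F3)** For fixed nonreal $z$, $\|\mathbb E(z-H_0)^{-1}-\operatorname{diag}g(z)\|\to0$ [BBH, §2]. Here $g_i(z)=\int(z-t)^{-1}d\mu_i(t)$ for probability measures $\mu_i$ on $[-C,e_N]$, and $g$ solves the Dyson equation
$$z=1/g_i+(S(g-\mathbf 1))_i.\tag{9}$$

**Reduction to a deterministic matrix.** For a unit vector $a$ and nonreal $z$, the quantity $\langle a,(z-H_0)^{-1}a\rangle$ is $O(N^{-1/2})$-Lipschitz in $Z$. By Gaussian concentration and (F3), it equals $\sum_ia_i^2g_i(z)+o(1)$. So the spectral measure of $H_0$ at $a$ has the same subsequential weak limits as $\sum_ia_i^2\mu_i$. By (F1), the estimate extends to bounded real $z=z_N$ with $z-e_N$ bounded below by a positive constant.

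Fix such a $z$, put $G=(z-H_0)^{-1}$, and identify $g=g(z)$ with a diagonal matrix. Since $x$ is independent of $H_0$, polarization and Chebyshev's inequality give
$$\langle D_xa,GD_xa'\rangle=\langle a,ga'\rangle+o(1)\tag{10}$$
for deterministic $a,a'$ with entries $O(N^{-1/2})$.

Let $T=G^{1/2}D_xSD_xG^{1/2}$ and $\bar T=g^{1/2}Sg^{1/2}$. We claim that $\lambda_k(T)=\lambda_k(\bar T)+o(1)$ for $k=1,2$.

Split $S$ as in (2), and write $S_1=U\Theta U^\top$ with $U=(v_1,\dots,v_p)$. By Lemma 6, replacing $S$ by $S_1$ changes $T$ and $\bar T$ by $O(\sqrt\eta)$ in norm, in probability. After the replacement, their nonzero eigenvalues are those of $A^{1/2}\Theta A^{1/2}$, with $A=U^\top D_xGD_xU$ and $A=U^\top gU$ respectively. These two matrices have bounded size and differ by $o(1)$, by (10). Letting $\eta\to0$ proves the claim.

Now $z-H=G^{-1/2}(I-T)G^{-1/2}$. By the min-max principle (Ostrowski's theorem),
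$$z-\lambda_k(H)=\vartheta_k\big(1-\lambda_k(\bar T)\big)+o(1),\qquad k=1,2,\tag{11}$$
where the $\vartheta_k$ lie between two positive constants with probability $1-o(1)$.

**Part (a).** Take $z=e_N+\gamma$ for any fixed $\gamma>0$. Differentiating (9) shows that the positive vector $w=-g'(z)$ satisfies $w=g^2(\mathbf 1+Sw)$. So $g^2S$ has spectral radius at most $1$, that is, $\|gSg\|\le1$.

Apply Cauchy–Schwarz entrywise to the quadratic form of $\bar T$ at its Perron vector. This gives
$$\|\bar T\|^2\le\|S\|\,\|gSg\|\le1-\varepsilon.$$
By (11), $\lambda_1(H)\le e_N+\gamma+o(1)$.

Conversely, the top unit eigenvector $y$ of $H_0$ is independent of $x$, so $\mathbb E\langle y,D_xSD_xy\rangle^2=O(N^{-2})$. Hence $\lambda_1(H)\ge\lambda_1(H_0)-o(1)$. Since $\gamma$ is arbitrary, (F1) proves (a).

**Part (b): eigenvalues.** Normalize the Perron vector $v$ of $S$ by $\max_iv_i=1$. Then $v_i\ge b/B$ for all $i$. For $m=\mathbf 1-\varepsilon v/4$,
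$$1/m_i+(S(m-\mathbf 1))_i\le1-\varepsilon^2v_i/8\le1-c.\tag{12}$$
By (F2), $e_N\le1-c$. With (F1) this bounds $\lambda_1(H_0)$, and it allows us to take $z=1$.

We claim that $g(1)<m$ entrywise. If not, since $g(z)\to0$ at infinity, there is a largest $z\ge1$ at which some $g_i(z)=m_i$. At that point $g(z)\le m$, so (9) and (12) give $z<1$, a contradiction.

Put $w_i=1-g_i(1)$, so that $c\le w_i\le1$. Equation (9) at $z=1$ reads $g_i=1/(1+(Sw)_i)$. Hence $g_i\ge1/(1+B)$ and $w=gSw$.

The matrix $(g_iS_{ij}w_j/w_i)_{i,j}$ is therefore stochastic. It is similar to $\bar T$, and all its entries are at least $c/N$. By Doeblin's bound, $\lambda_1(\bar T)=1$ and $\lambda_2(\bar T)\le1-c$. The claims about $\lambda_1(H)$ and $\lambda_2(H)$ follow from (11).

**Part (b): the eigenvector.** Let $y=GD_xSw/\sqrt N$. Then $|y|\le C$ with probability $1-o(1)$, and
$$(I-H)y=D_xS\big(w/\sqrt N-D_xy\big).$$
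By (10) and $w=gSw$, the contribution of $S_1$ to the right side is $o(1)$. The contribution of $S_2$ is $O(\sqrt\eta)$ in probability, by Lemma 6 and the bound $\mathbb E|D_xS_2w|^2\le\eta^2N$. Letting $\eta\to0$ gives $(I-H)y=o(1)$.

The spectral gap now implies $y=\langle y,v_1(H)\rangle v_1(H)+o(1)$. Finally, (10) gives
$$\langle x,y\rangle/\sqrt N=N^{-1}\sum_iw_i+o(1)\ge c-o(1).$$
Hence $|\langle v_1(H),x\rangle|\ge c\sqrt N$ with probability $1-o(1)$. ∎
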